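\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mer}{\mathsf{m}}
\newcommand{\spl}{\mathsf{s}}
\newcommand{\un}[1]{{\underline{#1}}}
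\newcommand{\bs}{{\mathbf{s}}}
\newcommand{\bt}{{\mathbf{t}}}

\title{Intersection Forms for Type $A$ Webs by Quantum Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Elias' product formula for the intersection forms of $U_q(\Sl_n)$ webs, which was first proved for all $n$ by Martin and Spencer.

Each form is attached to a dominant weight and a sequence of $n$ zeros and ones. A final zero can be deleted without changing the form. If the last digit is a one, then exchanging zeros with ones changes the form by a ratio of two quantum dimensions. The formula follows by induction on $n$, and with it the Gram determinants of the cell modules.

\vspace{1em}\noindent\textbf{Key words:} Webs, clasps, intersection forms, quantum dimension, Gram determinants
\end{abstract}

\maketitle

\section{Introduction}

A tensor product of fundamental representations of $U_q(\Sl_n)$ has a unique simple summand of largest highest weight, and the projection onto it is called a clasp. Maps between these tensor products can be drawn as webs, and there is a recursion which writes each clasp in terms of webs and smaller clasps. To use it one must know its coefficients. Their reciprocals are the \emph{intersection forms}.

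The Temperley--Lieb category, which is the case $n=2$, shows what to expect. Here the clasps are the Jones--Wenzl idempotents $\JW_m$. Closing the last strand of $\JW_m$ gives $\kappa\,\JW_{m-1}$, and the scalar $\kappa$ is an intersection form. There is a well-known way to find it without expanding any idempotent, which is to close the other strands too. With circles evaluating to $[2]$, the closure of $\JW_m$ is the quantum dimension $[m+1]$, and so
\begin{equation}\label{eq:tl}
  \kappa\,[m]=[m+1].
\end{equation}

\vspace{1em}
\noindent
Webs go back to Kuperberg~\cite{Kup} in rank two, and to Cautis, Kamnitzer and Morrison~\cite{CKM} for a complete presentation in type $A$. Elias~\cite{Eli} constructed the light ladder bases and the recursion for clasps. He conjectured a product formula for the intersection forms and proved it for $n\le4$. He also noted its resemblance to the quantum Weyl dimension formula, and asked for a representation-theoretic explanation. Analogues were obtained by Bodish in type $C_2$~\cite{Bod} and by Bodish and Wu in type $G_2$~\cite{BW}. A recent account of the type $A$ recursion is in Tubbenhauer's notes~\cite[\S13F]{Tub}.

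Martin and Spencer~\cite{MS} proved the conjecture for all $n$. They pass through quantum skew Howe duality, identify clasps with extremal projectors and clasped ladders with Gelfand--Tsetlin vectors, and then transform Tolstoy's formula~\cite{Tol} for the norms of those vectors into Elias' product. In related work, Mudrov~\cite{Mud} expresses the contravariant form on the singular vectors of a tensor product through a shifted extremal projector.

\vspace{1em}
\noindent
The purpose of this paper is to show that the argument for \eqref{eq:tl} is enough, provided that one lets $n$ vary. We need no Howe duality, extremal projectors or Gelfand--Tsetlin theory. Beyond the definitions, the proof uses only the basic highest weight theory of $U_q(\Sl_n)$, including the Weyl dimension formula, and the identity $\tr(fg)=\tr(gf)$.

Both of our tools are old. Discarding the last coordinate is the truncation functor of~\cite[\S6.5]{Gre}, and evaluating a theta-shaped diagram in two ways is standard in recoupling theory~\cite{KL}. What we add is the observation that bending one strand of an elementary light ladder gives the reflected ladder of the complementary weight. The two tools can then be applied alternately until nothing is left.

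\vspace{1em}
\noindent
Section~\ref{sec:webs} fixes notation and states the conjecture. The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:gram} records the consequence for Gram determinants found in~\cite{MS}.

\section{Type $A$ Webs and Their Intersection Forms}\label{sec:webs}

We work over $\Q(q)$ and write $[m]=(q^m-q^{-m})/(q-q^{-1})$. Let $U_n=U_q(\Sl_n)$, with generators $e_i,f_i,K_i^{\pm1}$ for $1\le i<n$ and coproduct
\[
 \Delta e_i=e_i\otimes K_i+1\otimes e_i,\qquad
 \Delta f_i=f_i\otimes1+K_i^{-1}\otimes f_i,\qquad
 \Delta K_i=K_i\otimes K_i .
\]
We allow $n=1$, where $U_1=\Q(q)$.

For $0\le a\le n$, the exterior power $V_a$ has a basis $v_S$ indexed by the $a$-element subsets $S\subseteq\{1,\dots,n\}$. The weight of $v_S$ is the indicator vector $\epsilon_S\in\Z^n$, and $K_i$ acts on a vector of weight $\eta$ by $q^{\eta_i-\eta_{i+1}}$. The generator $f_i$ replaces $i$ by $i+1$ in $S$, and gives zero if this is impossible. The generator $e_i$ does the reverse. For a word $\un w=w_1\cdots w_r$ in the letters $0,\dots,n$, put $V_{\un w}=V_{w_1}\otimes\cdots\otimes V_{w_r}$. The modules $V_0$ and $V_n$ are trivial, and we insert or delete the letter $0$ without comment.

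By the main theorem of~\cite{CKM}, the web category is equivalent to the category of the modules $V_{\un w}$, so we may calculate with linear maps. Let $\ell(S,T)$ be the number of pairs $i<j$ with $i\in S$ and $j\in T$. The trivalent vertices are the \emph{merge} $\mer_{b,a}\colon V_b\otimes V_a\to V_{a+b}$ and the \emph{split} $\spl_{b,a}\colon V_{a+b}\to V_b\otimes V_a$ of~\cite[\S3.1]{CKM}:
\begin{equation}\label{eq:vertices}
\begin{aligned}
 \mer_{b,a}(v_S\otimes v_T)&=
 \begin{cases}(-q)^{\ell(S,T)}\,v_{S\cup T}&\text{if }S\cap T=\emptyset,\\0&\text{otherwise,}\end{cases}\\
 \spl_{b,a}(v_S)&=(-1)^{ab}\sum_{T\subseteq S,\ |T|=b}(-q)^{-\ell(S\setminus T,\,T)}\,v_T\otimes v_{S\setminus T}.
\end{aligned}
\end{equation}
Both are identities if $a$ or $b$ is zero. As in~\cite{MS}, the vertices with $a+b=n$ take the place of tags. Reflection of webs, written $\iota$, reverses composition, preserves tensor products and exchanges $\mer_{b,a}$ with $\spl_{b,a}$.

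\subsection{Weights and Clasps}
Dominant weights are written as partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. The positive roots are $\epsilon_i-\epsilon_j$ for $i<j$, and $2\rho$ is their sum. The \emph{axial distances} of $\lambda$ are
\[
  c^\lambda_{ij}=\langle\lambda+\rho,\epsilon_i-\epsilon_j\rangle=\lambda_i-\lambda_j+j-i .
\]
They do not change when a multiple of $(1^n)$ is added to $\lambda$.

Let $\varpi_a=(1^a,0^{n-a})$. The weight of a word is $\wt(\un w)=\sum_i\varpi_{w_i}$. This is the highest weight of $V_{\un w}$, and its weight space is spanned by the \emph{top vector} $v_{\un w}=\bigotimes_i v_{\{1,\dots,w_i\}}$. The module $V_{\un w}$ is semisimple, and $U_nv_{\un w}$ is a simple summand of multiplicity one whose character is given by Weyl's formula~\cite[Chapter~5]{Jan}.

\begin{definition}
The \emph{clasp} $\JW_{\un w}$ is the unique $U_n$-linear idempotent on $V_{\un w}$ with image $U_nv_{\un w}$.
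\end{definition}

A morphism which factors through a word of lower weight kills $v_{\un w}$. Hence the coefficient of the identity in $g\in\End_{U_n}(V_{\un w})$, taken modulo such lower terms, is the scalar $c$ given by either of the equivalent conditions
\begin{equation}\label{eq:coefficient}
  g\,v_{\un w}=c\,v_{\un w},\qquad\qquad g\,\JW_{\un w}=\JW_{\un w}\,g=c\,\JW_{\un w}.
\end{equation}

Let $K$ be the operator which multiplies vectors of weight $\eta$ by $q^{\langle2\rho,\eta\rangle}$. The \emph{quantum trace} is $\tr_q(g)=\tr(Kg)$. Since $K$ is a product of powers of the $K_i$, it commutes with module maps, and so $\tr_q(fg)=\tr_q(gf)$ for such maps. For $\wt(\un w)=\lambda$, the quantum Weyl dimension formula reads
\begin{equation}\label{eq:weyl}
  \tr_q(\JW_{\un w})=D(\lambda):=\prod_{1\le i<j\le n}\frac{[c^\lambda_{ij}]}{[j-i]} .
\end{equation}

\subsection{Elementary Light Ladders}
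A weight $\mu$ of $V_a$ is a sequence of $a$ ones and $n-a$ zeros. It can be written uniquely as
\[
  \mu=1^{p_1}0^{r_1}\,1^{p_2}0^{r_2}\cdots1^{p_{k+1}}0^{r_{k+1}},
\]
with every exponent positive except possibly $p_1$ and $r_{k+1}$. Put $a_i=p_1+\dots+p_i$ and $b_i=r_1+\dots+r_i$, so that $b_0=0$ and $a_{k+1}=a$. Define words $\un x=x_1\cdots x_k$ and $\un y=y_1\cdots y_{k+1}$ by
\[
  x_i=a_i+b_i,\qquad\qquad y_i=b_{i-1}+a_i .
\]
These are the positions at which the $i$-th strings of zeros and of ones end. Therefore $\mu=\wt(\un y)-\wt(\un x)$.

The \emph{elementary light ladder} $E_\mu\colon V_{\un y}\to V_{\un x}\otimes V_a$ is
\begin{equation}\label{eq:ladder}
 E_\mu=(\mer_{a_1,b_1}\otimes\cdots\otimes\mer_{a_k,b_k}\otimes\id_{a})\circ
       (\id_{a_1}\otimes\spl_{b_1,a_2}\otimes\cdots\otimes\spl_{b_k,a_{k+1}}).
\end{equation}
This is the web of~\cite[Eq.~2.17]{Eli}, with rungs $b_1,\dots,b_k$, taken in the direction used in~\cite{MS}. For $k=2$, and read from right to left, it is the zigzag
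\begin{equation}\label{eq:picture}
\vcenter{\hbox{
\begin{tikzpicture}[xscale=1,yscale=0.6]
 \draw[very thick] (4,4)--(3,4)--(1,3)--(3,2)--(1,1)--(3,0)--(1,-1)--(0,-1);
 \draw[very thick] (0,3)--(1,3) (0,1)--(1,1) (3,2)--(4,2) (3,0)--(4,0);
 \node[left] at (0,3) {$x_1$};
 \node[left] at (0,1) {$x_2$};
 \node[left] at (0,-1) {$a$};
 \node[right] at (4,4) {$y_1$};
 \node[right] at (4,2) {$y_2$};
 \node[right] at (4,0) {$y_3$};
 \node[fill=white,inner sep=1pt] at (2,3.5) {\small$a_1$};
 \node[fill=white,inner sep=1pt] at (2,2.5) {\small$b_1$};
 \node[fill=white,inner sep=1pt] at (2,1.5) {\small$a_2$};
 \node[fill=white,inner sep=1pt] at (2,0.5) {\small$b_2$};
 \node[fill=white,inner sep=1pt] at (2,-0.5) {\small$a_3$};
\end{tikzpicture}}}
\end{equation}

\subsection{Intersection Forms}
Let $\lambda$ be dominant. Then $\lambda+\mu$ is dominant exactly when $\lambda_{x_i}>\lambda_{x_i+1}$ for all $i$. This says that $\lambda=\wt(\un{zx})$ for some word $\un z$, and in that case $\lambda+\mu=\wt(\un{zy})$.

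\begin{definition}\label{def:kappa}
The \emph{intersection form} $\kappa_\lambda^{\lambda+\mu}$ is the coefficient of the identity in
\[
  G_{\un z,\mu}=(\id_{\un z}\otimes\iota E_\mu)\circ(\JW_{\un{zx}}\otimes\id_a)\circ(\id_{\un z}\otimes E_\mu)\ \in\ \End_{U_n}(V_{\un{zy}}).
\]
\end{definition}

During the proof we denote this scalar by $\kappa_n(\un z,\mu)$. We shall evaluate it for every $\un z$, so we need not assume that it is independent of that choice.

\begin{conjecture}[{Elias~\cite[Conjecture~3.16]{Eli}}]\label{conj:elias}
Let $\mu$ be a weight of $V_a$, and suppose that $\lambda$ and $\lambda+\mu$ are dominant. Let $w_\mu$ be the shortest permutation with $w_\mu\varpi_a=\mu$, and let $\Phi(\mu)$ be the set of positive roots made negative by $w_\mu^{-1}$. Then
\[
  \kappa_\lambda^{\lambda+\mu}=\prod_{\alpha\in\Phi(\mu)}\frac{[\langle\lambda+\rho,\alpha\rangle]}{[\langle\lambda+\rho,\alpha\rangle-1]} .
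\]
\end{conjecture}

The permutation $w_\mu^{-1}$ moves the ones of $\mu$ to the front and keeps equal digits in order. So $\Phi(\mu)$ consists of the roots $\epsilon_i-\epsilon_j$ with $i<j$ and $(\mu_i,\mu_j)=(0,1)$. Since $c^{\lambda+\mu}_{ij}=c^\lambda_{ij}+\mu_i-\mu_j$, the conjecture says that
\begin{equation}\label{eq:goal}
  \kappa_\lambda^{\lambda+\mu}=\prod_{\substack{i<j\\ \mu_i<\mu_j}}\frac{[c^\lambda_{ij}]}{[c^{\lambda+\mu}_{ij}]} .
\end{equation}
This way of writing the denominators appears in~\cite{Bod}.

\begin{example}\label{eg:dominant}
If $\mu$ is dominant, then $k=0$ and $E_\mu=\id_a$. The map $G_{\un z,\mu}=\JW_{\un z}\otimes\id_a$ fixes the top vector, so both sides of \eqref{eq:goal} are $1$.
\end{example}

\section{Truncation and Reciprocity}\label{sec:proof}

There is one reduction for each value of the last digit of $\mu$.

\subsection{Deleting a Zero}

\begin{lemma}\label{lem:truncation}
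Suppose that $n\ge2$, that $\mu=(\mu',0)$, and that $\un z$ does not contain the letter $n$. Then $\kappa_n(\un z,\mu)=\kappa_{n-1}(\un z,\mu')$.
\end{lemma}

\begin{proof}
For a word $\un w$ without the letter $n$, let $V'_{\un w}\subseteq V_{\un w}$ be the sum of the weight spaces whose weight has last coordinate zero. It is spanned by the basis vectors in which no subset contains $n$, so it is the $U_{n-1}$-module attached to $\un w$. The formulas \eqref{eq:vertices} do not involve $n$. Hence merges and splits restrict to the merges and splits for $U_{n-1}$.

The same holds for clasps. Indeed, $\JW_{\un w}$ preserves weight spaces, so it restricts to a $U_{n-1}$-linear idempotent on $V'_{\un w}$ with image $U_nv_{\un w}\cap V'_{\un w}$. The module $U_nv_{\un w}$ is spanned by the vectors $f_{i_1}\cdots f_{i_m}v_{\un w}$, and the last coordinate of the weight of such a vector is the number of factors $f_{n-1}$. The image is therefore $U_{n-1}v_{\un w}$, as required.

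Finally, $E_\mu$ and $E_{\mu'}$ are given by the same expression \eqref{eq:ladder}, in which all labels are less than $n$. Thus $G_{\un z,\mu}$ restricts to $G_{\un z,\mu'}$ on $V'_{\un{zy}}$. This subspace contains the top vector, so the result follows from \eqref{eq:coefficient}.
\end{proof}

\subsection{Exchanging Zeros and Ones}
We first check that closing a strand through $V_n$ preserves the quantum trace, with no extra sign or power of $q$.

\begin{lemma}\label{lem:closure}
Let $a+b=n$ and $g\in\End_{U_n}(V_{\un w}\otimes V_b)$. Then
\[
  \tr_q\big((\id_{\un w}\otimes\mer_{b,a})(g\otimes\id_a)(\id_{\un w}\otimes\spl_{b,a})\big)=\tr_q(g).
\]
\end{lemma}

\begin{proof}
Write $g(u\otimes v_T)=\sum_S g_{S,T}(u)\otimes v_S$, and let $T^c=\{1,\dots,n\}\setminus T$. The merge kills $v_S\otimes v_{T^c}$ unless $S=T$. By \eqref{eq:vertices}, the composite on the left is thus
\[
  \sum_{|T|=b}(-1)^{ab}(-q)^{\ell(T,T^c)-\ell(T^c,T)}\;g_{T,T}\otimes\id_n .
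\]
The signs cancel because $\ell(T,T^c)+\ell(T^c,T)=ab$. The exponent is
\[
  \ell(T,T^c)-\ell(T^c,T)=\sum_{i<j}\langle\epsilon_i-\epsilon_j,\epsilon_T\rangle=\langle2\rho,\epsilon_T\rangle .
\]
Both quantum traces therefore equal $\sum_Tq^{\langle2\rho,\epsilon_T\rangle}\tr(Kg_{T,T})$.
\end{proof}

\begin{lemma}\label{lem:reciprocity}
Suppose that $\mu_n=1$ and $\mu\ne(1^n)$. Let $\bar\mu=(1^n)-\mu$ and $\lambda=\wt(\un{zx})$. Then $\kappa_n(\un z,\bar\mu)$ is an intersection form $\kappa^\lambda_{\lambda-\bar\mu}$, and
\[
  \kappa_n(\un z,\mu)\,D(\lambda+\mu)=\kappa_n(\un z,\bar\mu)\,D(\lambda).
\]
\end{lemma}

\begin{proof}
Here $k\ge1$ and $y_{k+1}=n$. Put $b=b_k=n-a$ and $\un u=y_1\cdots y_k$. We have $\bar\mu=0^{p_1}1^{r_1}\cdots0^{p_k}1^{r_k}0^{p_{k+1}}$, so the $a_i$ now count zeros and the $b_i$ count ones. Up to strands labelled $0$, and whether or not $p_1=0$, formula \eqref{eq:ladder} gives
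\[
 E_{\bar\mu}=(\id_{a_1}\otimes\mer_{b_1,a_2}\otimes\cdots\otimes\mer_{b_{k-1},a_k}\otimes\id_b)\circ
 (\spl_{a_1,b_1}\otimes\cdots\otimes\spl_{a_k,b_k}).
\]
This is a map $V_{\un x}\to V_{\un u}\otimes V_b$. As $\wt(\un{zu})=\lambda-\bar\mu$, the first claim follows. Comparing with \eqref{eq:ladder}, we see that
\begin{equation}\label{eq:bend}
  E_\mu=(\iota E_{\bar\mu}\otimes\id_a)\circ(\id_{\un u}\otimes\spl_{b,a}).
\end{equation}
In the picture \eqref{eq:picture}, this says that removing the lowest vertex leaves $\iota E_{\bar\mu}$.

Let $F=\id_{\un z}\otimes E_{\bar\mu}$, $P=\JW_{\un{zx}}$ and $Q=\JW_{\un{zu}}$. Since $V_n$ is trivial, $\JW_{\un{zy}}=Q\otimes\id_n$. By \eqref{eq:bend} and Definition~\ref{def:kappa},
\begin{align*}
  G_{\un z,\mu}&=(\id\otimes\mer_{b,a})\big((F\,P\,\iota F)\otimes\id_a\big)(\id\otimes\spl_{b,a}),\\
  G_{\un z,\bar\mu}&=\iota F\,(Q\otimes\id_b)\,F .
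\end{align*}
We now take traces:
\begin{align*}
 \kappa_n(\un z,\mu)\,D(\lambda+\mu)
   &=\tr_q\big((Q\otimes\id_n)\,G_{\un z,\mu}\big)&&\text{by \eqref{eq:coefficient} and \eqref{eq:weyl}}\\
   &=\tr_q\big((Q\otimes\id_b)\,F\,P\,\iota F\big)&&\text{by Lemma~\ref{lem:closure}}\\
   &=\tr_q\big(G_{\un z,\bar\mu}\,P\big)&&\text{by cyclicity}\\
   &=\kappa_n(\un z,\bar\mu)\,D(\lambda)&&\text{by \eqref{eq:coefficient} and \eqref{eq:weyl}.}\qedhere
\end{align*}
\end{proof}

\begin{example}
For $n=2$, $\lambda=(m,0)$ and $\mu=(0,1)$, the complement is dominant and Lemma~\ref{lem:reciprocity} is \eqref{eq:tl}.

For a longer example, take $\lambda=(4,3,2,0)$ and $\mu=0101$. The two reductions send $\mu$ along the chain
\[
  0101\to1010\to101\to010\to01\to10 .
\]
Each of the three exchanges contributes a ratio of dimensions, for $n=4$, $3$ and $2$ in turn:
\[
 \kappa_{(4,3,2,0)}^{(4,4,2,1)}
 =\frac{D(4,3,2,0)}{D(4,4,2,1)}\cdot\frac{D(4,4,2)}{D(4,3,2)}\cdot\frac{D(4,3)}{D(4,4)}
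 =\frac{[2][7]}{[6]}\cdot\frac{[3]}{[2]^2}\cdot[2]=\frac{[3][7]}{[6]} .
\]
\end{example}

\subsection{The Product Formula}

\begin{theorem}\label{thm:main}
The formula of Conjecture~\ref{conj:elias} is true for all $n\ge1$ and $0\le a\le n$.
\end{theorem}

\begin{proof}
We show by induction on $n$ that $\kappa_n(\un z,\mu)$ is given by \eqref{eq:goal} for all $\un z$ and $\mu$. Example~\ref{eg:dominant} deals with dominant $\mu$, and so with $n=1$. Assume that $n\ge2$ and that $\mu$ is not dominant.

Suppose first that $\mu_n=0$. Deleting a letter $n$ from $\un z$ removes a trivial tensor factor and subtracts $(1^n)$ from $\lambda$, which changes neither side of \eqref{eq:goal}. We may thus apply Lemma~\ref{lem:truncation}. No factor in \eqref{eq:goal} has $j=n$, so the formula follows from the one for $n-1$.

Now suppose that $\mu_n=1$. Then $\bar\mu_n=0$, so we already know the formula for $\kappa_n(\un z,\bar\mu)=\kappa^\lambda_{\lambda-\bar\mu}$. The weights $\lambda-\bar\mu$ and $\lambda+\mu$ differ by $(1^n)$ and have the same axial distances. Lemma~\ref{lem:reciprocity} and \eqref{eq:weyl} therefore give
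\[
 \kappa_n(\un z,\mu)=\frac{D(\lambda)}{D(\lambda+\mu)}\,\kappa_n(\un z,\bar\mu)
 =\prod_{i<j}\frac{[c^\lambda_{ij}]}{[c^{\lambda+\mu}_{ij}]}\;
  \prod_{\substack{i<j\\ \mu_i>\mu_j}}\frac{[c^{\lambda+\mu}_{ij}]}{[c^{\lambda}_{ij}]} .
\]
The factors with $\mu_i=\mu_j$ equal $1$, and those with $\mu_i>\mu_j$ cancel. What remains is \eqref{eq:goal}.
\end{proof}

\begin{remark}
Let $A$ be obtained from $\Z[q^{\pm1}]$ by inverting $[m]$ for all $m\ge1$. By the theorem, every intersection form is a unit of $A$. The triple clasp recursion~\cite[\S3]{Eli} divides only by intersection forms, so every clasp is an $A$-linear combination of webs. The spaces of webs are free over $\Z[q^{\pm1}]$ by~\cite{Eli}, so the formula holds over $A$. It then holds over every commutative ring in which $q$ and all these $[m]$ are invertible, for instance over $\Q$ with $q=1$.
\end{remark}

\section{Gram Determinants}\label{sec:gram}

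Nothing in this section is needed for Theorem~\ref{thm:main}. Its result, and the idea of inserting clasps into light ladders, are due to Martin and Spencer~\cite[\S4]{MS}. We include a proof for completeness.

Choose a word of each dominant weight $\lambda$, and write $X_\lambda$ for its module and $\JW_\lambda$ for its clasp. The \emph{cell module} $S(\un w,\nu)$ is the space of morphisms $X_\nu\to V_{\un w}$, modulo those which factor through words of weight lower than $\nu$. Its form $\langle f,g\rangle$ is the coefficient of the identity in $\iota f\circ g$.

A \emph{path} for $\un w=w_1\cdots w_r$ is a sequence $\bt=(0=t_0,t_1,\dots,t_r)$ of partitions in which each $t_i-t_{i-1}$ is a weight of $V_{w_i}$. Write $\bt'$ for $\bt$ without its last term. The \emph{tier} $T_\bt\colon X_{t_r}\to X_{t_{r-1}}\otimes V_{w_r}$ is $(N\otimes\id)(\id\otimes E_{t_r-t_{r-1}})N'$, where $N$ and $N'$ are neutral ladders, the webs that reorder a word. Starting from the identity when $r=0$, define the light ladders and clasped light ladders by
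\[
  L_\bt=(L_{\bt'}\otimes\id)\,T_\bt,\qquad\qquad
  \mathbb L_\bt=(\mathbb L_{\bt'}\otimes\id)\,T_\bt\,\JW_{t_r}.
\]
We use three facts from~\cite{Eli}. The $L_\bt$ with $t_r=\nu$ form a basis of $S(\un w,\nu)$. Clasps are fixed by $\iota$. For a neutral ladder $N$, the composite $\iota N\circ N$ is the identity modulo lower terms.

\begin{corollary}
The $\mathbb L_\bt$ with $t_r=\nu$ form an orthogonal basis of $S(\un w,\nu)$, and
\[
  \langle\mathbb L_\bt,\mathbb L_\bt\rangle=\kappa_\bt:=\prod_{i=1}^r\kappa_{t_{i-1}}^{t_i},
\]
with each factor given by \eqref{eq:goal}. The Gram determinant of the light ladder basis is the product of these $\kappa_\bt$.
\end{corollary}

\begin{proof}
Morphisms between words of equal weight intertwine their clasps. The neutral ladders therefore cancel in the following expression, and we obtain
\begin{equation}\label{eq:tier}
  \JW_{t_r}\,\iota T_\bt\,(\JW_{t_{r-1}}\otimes\id)\,T_\bt=\kappa_{t_{r-1}}^{t_r}\,\JW_{t_r}.
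\end{equation}
For any two paths $\bs$ and $\bt$ for $\un w$, we have
\[
  \iota\mathbb L_\bs\circ L_\bt=\JW_{s_r}\,\iota T_\bs\,\big((\iota\mathbb L_{\bs'}\circ L_{\bt'})\otimes\id\big)\,T_\bt .
\]
This maps $X_{t_r}$ into a simple module of highest weight $s_r$, so it vanishes unless $s_r\preceq t_r$ in the dominance order. By induction on $r$, it vanishes unless $s_i\preceq t_i$ for every $i$. When $\bs=\bt$ it equals $\kappa_\bt\,\JW_{t_r}$, by induction and \eqref{eq:tier}.

The composite $\iota\mathbb L_\bs\circ\mathbb L_\bt$ obeys the same recursion with a clasp at each end. By Schur's lemma and induction, it vanishes unless $\bs=\bt$, when it is again $\kappa_\bt\,\JW_{t_r}$. Theorem~\ref{thm:main} shows that $\kappa_\bt\ne0$. So the $\mathbb L_\bt$ with $t_r=\nu$ are orthogonal and independent, and they form a basis by counting. The change of basis
\[
  L_\bt=\sum_{\bs}\kappa_\bs^{-1}\langle\mathbb L_\bs,L_\bt\rangle\,\mathbb L_\bs
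\]
is unitriangular, so the two bases have the same Gram determinant.
\end{proof}

\end{document}
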